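\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Un}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Cl}[1]{\mathbf{cl}(#1)}
\newcommand{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand{\VOper}{\V\text{-}\mathsf{Oper}}
\newcommand{\VProp}{\V\text{-}\mathsf{Prop}}
\newcommand{\Vcf}{\V\text{-}\mathsf{cfProp}}
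\newcommand{\Vaf}{\V\text{-}\mathsf{afProp}}
\newcommand{\yo}[1]{\langle #1\rangle}

\title[The Dwyer-Kan model structure: an exact criterion]{A necessary and sufficient condition for the Dwyer-Kan model structure on enriched coloured PROPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\V$ be a combinatorial monoidal model category. We prove that small coloured PROPs enriched in $\V$ carry a Dwyer-Kan model structure if and only if the PROPs on each fixed set of colours carry a projective one, and that this happens if and only if every coloured operad in $\V$ is admissible. Neither the monoid axiom nor the closure of weak equivalences under transfinite composition is needed. The fibrant objects are always the locally fibrant ones. The analogous results for enriched categories answer a question of Muro. For right proper $\V$ we also prove existence without cofibrant generation.
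\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coloured PROP describes operations with several inputs and several outputs, and the notion includes categories and coloured operads as special cases. PROPs enriched in a monoidal model category $\V$ have two homotopy theories. On the category $\VProp_C$ of PROPs with a fixed set of colours $C$, one asks for the \emph{projective} model structure, whose weak equivalences and fibrations are defined componentwise. If it exists for every $C$, then $\V$ \emph{admits transfer for PROPs}. On the category $\VProp$ of all small coloured PROPs, one asks for the \emph{Dwyer-Kan} model structure, whose weak equivalences are the morphisms that are fully faithful and essentially surjective up to homotopy.

The Dwyer-Kan model structure was constructed for simplicial categories by Bergner \cite{Be07}, for simplicial operads by Cisinski and Moerdijk \cite{CM13} and Robertson \cite{Ro11}, and for simplicial PROPs by Hackney and Robertson \cite{HR12}. Categories enriched in more general bases were treated by Lurie \cite[A.3.2]{Lu09}, Berger and Moerdijk \cite{BM13}, Stanculescu \cite{St14} and Muro \cite{Mu15a}. Muro's theorem applies to every combinatorial $\V$ satisfying the monoid axiom.

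Following his work on operads \cite{Ca14}, Caviglia proved in \cite[Theorem 5.5]{Ca15} that the Dwyer-Kan model structure on $\VProp$ exists when $\V$ is combinatorial, admits transfer for PROPs, satisfies the monoid axiom, and has weak equivalences closed under transfinite composition. He identified the fibrant objects when $\V$ is moreover right proper with cofibrant unit. Yau \cite{Ya16} studied a wider class of algebraic structures over a restricted class of bases, which he calls convenient. Bonventre and Pereira \cite{BP20} treated equivariant operads; their hypotheses include right properness, a cofibrant unit and a strengthened monoid axiom.

Our main result, Theorem \ref{main}, settles the existence problem for combinatorial $\V$: \emph{the Dwyer-Kan model structure on $\VProp$ exists if and only if $\V$ admits transfer for PROPs, if and only if every coloured operad in $\V$ is admissible}. The same condition is necessary and sufficient for operads, for constant-free PROPs and for augmentation-free PROPs. For enriched categories the exact condition is transfer for categories. The two hypotheses that we remove from Caviglia's theorem do not follow from the remaining ones (Proposition \ref{example}).

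In all these cases we prove, with no further assumption, that the fibrant objects are the locally fibrant ones. For categories this was left open in the introduction of \cite{Mu15a}. We also prove that the fibrations with fibrant target are the \emph{naive fibrations}, that is, the local fibrations inducing an isofibration on path components. Descriptions of this kind appear under additional hypotheses in \cite[Theorem A.3.2.24]{Lu09}, \cite{BP20} and \cite{St26}; the terminology is taken from the last of these.

When $\V$ is right proper, the existence theorem needs no cofibrant generation, and the fibrations are exactly the naive fibrations (Theorem \ref{proper}). When $\V$ is neither combinatorial nor right proper, one factorisation axiom remains open, and only for targets that are not locally fibrant (Remark \ref{open}).

The proofs in \cite{BM13}, \cite{Mu15a} and \cite{Ca15} rest on the Interval Cofibrancy Theorem, which is established by analysing cell attachments. We work instead in a gluing category of presheaves, where a new object can be adjoined to a $\V$-category without changing the existing hom-objects. This gives a short proof of the required form of that theorem, and it also gives the lifting property of naive fibrations. Quillen's path object argument then takes care of transfinite compositions. To allow a non-cofibrant unit, we show that the very strong unit axiom of \cite{Mu15b} holds in every symmetric monoidal model category.

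\subsubsection*{Organization of the paper:}
In \S\ \ref{sec.props} we set up a common notation for PROPs, operads and categories. In \S\ \ref{sec.fibers} we compare the transfer conditions and define the relevant classes of morphisms. Section \ref{sec.main} contains the main theorems, their proofs and the examples. The two technical results used there are proved in \S\ \ref{sec.glue} and \S\ \ref{sec.lift}, which do not depend on the results of \S\ \ref{sec.main}. The unit axiom is treated in appendix \ref{sec.unit}.

\subsection{Notation and conventions}
Throughout, $(\V,\otimes,\Un)$ is a closed symmetric monoidal model category \cite[Definition 4.2.6]{Ho99}, with internal hom $[-,-]$. Model categories are bicomplete; their factorisations need not be functorial. Operads are small, coloured and symmetric.

We fix a trivial fibration $q\colon U\to\Un$ with $U$ cofibrant, and a cylinder $U\sqcup U\rightarrowtail\Cyl\xrightarrow{\sim}U$. The unit axiom is equivalent to the statement that $q^*\colon M\to[U,M]$ is a weak equivalence for every fibrant $M$ \cite[Lemma 4.2.7]{Ho99}.

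We say that $i$ \emph{lifts against} $p$ if $i$ has the left lifting property with respect to $p$. We use three standard facts about model categories.
\begin{itemize}
\item[(M1)] Weak equivalences have the 2-out-of-6 property: if $gf$ and $hg$ are weak equivalences, so are $f$, $g$ and $h$.
\item[(M2)] The pull-back along a fibration of a weak equivalence between fibrant objects is a weak equivalence \cite[Proposition 13.1.2]{Hi03}.
\item[(M3)] The factorisations of a morphism $A\to B$ of a model category $\mathcal M$ form a model category $A/\mathcal M/B$. If it contains a zig-zag from a cofibrant object $K$ to a fibrant object $L$ whose backward arrows are weak equivalences, then it contains a morphism $K\to L$.
\end{itemize}

For a small $\V$-category $X$ we write $\widehat X$ for the $\V$-category of presheaves $X^{\op}\to\V$, and $h_x=X(-,x)$.

\section{Enriched coloured PROPs}\label{sec.props}

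\subsection{PROPs of a given shape}
We follow \cite[\S\S\ 2, 3, 6]{Ca15}. A \emph{$C$-coloured $\V$-PROP} is a symmetric strict monoidal $\V$-category $P$ whose monoid of objects is free on the set $C=\Cl P$. A \emph{valence} is a pair $\mathbf v=(\mathbf a;\mathbf b)$ of words in $C$. Its \emph{biarity} is $(|\mathbf a|,|\mathbf b|)$, and $P(\mathbf v)$ is the corresponding hom-object. The $C$-coloured PROPs are the algebras for an operad $\mathsf{PROP}_C$ in sets, whose colours are the valences and whose operations are completely ordered acyclic graphs.

\begin{defi}
A \emph{shape} is a subset $S\subseteq\N\times\N$ containing $(1,1)$. A $C$-coloured \emph{$S$-PROP} is an algebra in $\V$ for the full suboperad $\mathsf{PROP}^S_C\subseteq\mathsf{PROP}_C$ on the valences with biarity in $S$. These form a category $\VProp^S_C$. Letting $C$ vary gives the category $\VProp^S$.
\end{defi}

The shapes
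\[
\{(1,1)\},\qquad \N\times\{1\},\qquad \N_{>0}\times\N,\qquad \N\times\N_{>0},\qquad \N\times\N
\]
give, respectively, $\VCat$, $\VOper$, the constant-free PROPs $\Vcf$, the augmentation-free PROPs $\Vaf$, and $\VProp$.

An inclusion of shapes $S'\subseteq S$ induces a colour-preserving adjunction
\begin{equation}\label{eq.w}
w_!\colon\VProp^{S'}\rightleftarrows\VProp^S\colon w^*,\qquad \id\xrightarrow{\ \cong\ }w^*w_!.
\end{equation}
The unit is invertible because extension along a fully faithful morphism of operads is fully faithful \cite[Corollary A.7]{Ca15}. For $S'=\{(1,1)\}$ we write $(k_!,k^*)$, so that $k^*P$ is the underlying $\V$-category of $P$.

For $(n,m)\in S$ and $M\in\V$, let $B^m_n(M)$ be the $S$-PROP on $n+m$ distinct colours freely generated by $M$ in the valence $(a_1,\dots,a_n;b_1,\dots,b_m)$. A morphism $B^m_n(M)\to P$ is a valence $\mathbf v$ of $P$ of biarity $(n,m)$ together with a map $M\to P(\mathbf v)$.

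\subsection{Change of colours}
The category $\VProp^S$ is bicomplete, and $\mathbf{cl}$ is a bifibration over sets which preserves limits and colimits \cite[\S\ 3.2]{Ca15}. A function $f$ between sets of colours induces an adjunction $(f_!,f^*)$ between the fibers, with $(f^*Q)(\mathbf v)=Q(f\mathbf v)$. We use the same letter for a morphism and its function on colours.

\begin{rmk}\label{fillers}
Consider a lifting problem of $i\colon A\to B$ against $p\colon P\to Q$, and a function $r\colon\Cl B\to\Cl P$ solving it on colours. The solutions with underlying function $r$ correspond to the solutions of the induced lifting problem of $i_!A\to B$ against $r^*P\to(pr)^*Q$ in the fiber over $\Cl B$.
\end{rmk}

\section{Homotopy theory of the fibers}\label{sec.fibers}

\subsection{Transfer}
\begin{defi}
An operad is \emph{admissible} if its algebras in $\V$ carry the \emph{projective} model structure, in which weak equivalences and fibrations are defined componentwise. We say that $\V$ \emph{admits transfer for $S$-PROPs} if $\mathsf{PROP}^S_C$ is admissible for every set $C$.

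We say that $\V$ satisfies $(\mathrm H_S)$ if it admits transfer for $S$-PROPs and for categories, and $\widehat X$ has the projective model structure for every small $\V$-category $X$.
\end{defi}

If every $\V$-operad is admissible, then $(\mathrm H_S)$ holds for every $S$.

\begin{prop}\label{transfer}
Suppose that $\V$ is combinatorial and admits transfer for $S$-PROPs.
\begin{enumerate}
\item $\V$ admits transfer for $S'$-PROPs for every shape $S'\subseteq S$.
\item $\V$ satisfies $(\mathrm H_S)$.
\item If $S$ contains $\N\times\{1\}$ or $\{1\}\times\N$, every $\V$-operad is admissible.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\V$ is combinatorial, an operad is admissible as soon as every morphism of algebras which lifts against the componentwise fibrations is a componentwise weak equivalence \cite[Theorem 11.3.2]{Hi03}. Suppose that there is a left adjoint $L$ from the algebras to a model category, with invertible unit, whose right adjoint $G$ preserves fibrations and weak equivalences. If $i$ lifts against the fibrations, then $Li$ is a trivial cofibration, so $i\cong GLi$ is a weak equivalence. It therefore suffices to find such an adjunction in each case.

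For (1), use \eqref{eq.w}. In particular $\V$ admits transfer for categories.

For (2), let $X$ have object set $C$, and let $i\colon C\to C\sqcup\{\ast\}$ be the inclusion. Define
\[
G\colon i_!X/\VCat_{C\sqcup\{\ast\}}\longrightarrow\widehat X,\qquad K\longmapsto K(-,\ast)|_X .
\]
Its left adjoint sends $N$ to the $\V$-category which extends $X$ by $K(x,\ast)=N(x)$, $K(\ast,x)=\emptyset$ and $K(\ast,\ast)=\Un$. The unit is the identity.

For (3), reversing graphs exchanges the two cases, so by (1) we may assume transfer for operads. Let $O$ be a $C$-coloured $\V$-operad, and let $G$ send an object of $O/\VOper_C$ to its $O$-algebra of nullary operations. The left adjoint of $G$ is the enveloping operad $A\mapsto O_A$, and the algebra of nullary operations of $O_A$ is $A$; see \cite[\S\ 1]{BM09}, and \cite[\S\ 4.2]{WY15} for the coloured case.
\end{proof}

\subsection{Dwyer-Kan weak equivalences}
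The localisation $\V\to\Ho(\V)$ is lax symmetric monoidal, and hence so is $\pi_0=\Ho(\V)(\Un,-)$. A $\V$-category $Z$ thus has a category of path components $\pi_0Z$. For an $S$-PROP we put $\pi_0P=\pi_0k^*P$.

\begin{defi}
A morphism $f\colon P\to Q$ of $S$-PROPs is a \emph{local} weak equivalence, fibration or trivial fibration if all its components $f_{\mathbf v}\colon P(\mathbf v)\to Q(f\mathbf v)$ are such. It is
\begin{itemize}
\item[-] a \emph{Dwyer-Kan weak equivalence} (\emph{DK-equivalence}) if it is a local weak equivalence and $\pi_0f$ is essentially surjective;
\item[-] a \emph{naive fibration} if it is a local fibration and $\pi_0f$ is an isofibration;
\item[-] a \emph{trivial fibration} if it is a local trivial fibration and is surjective on colours;
\item[-] a \emph{cofibration} if it lifts against all trivial fibrations;
\item[-] a \emph{trivial cofibration} if it is a cofibration and a DK-equivalence.
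\end{itemize}
An $S$-PROP is \emph{locally fibrant} if all its components are fibrant. We call it \emph{tame} if it is locally fibrant or $\V$ is right proper.
\end{defi}

An equivalence of categories is an isofibration exactly when it is surjective on objects. Hence the trivial fibrations are the naive fibrations which are DK-equivalences. Note also that $P$ is locally fibrant exactly when its morphism to the terminal $S$-PROP is a naive fibration.

\begin{lemma}\label{twosix}
DK-equivalences are closed under retracts and have the 2-out-of-6 property. They are closed under composition and have the 2-out-of-3 property.
\end{lemma}
\begin{proof}
Closure under retracts and composition is clear. Composing with unary operations at the inputs and outputs makes $\mathbf v\mapsto P(\mathbf v)$ a functor
\[
(\pi_0P^{\op})^n\times(\pi_0P)^m\longrightarrow\Ho(\V),
\]
naturally in $P$. So, for a morphism $g$, whether $g_{\mathbf v}$ is a weak equivalence depends only on the isomorphism classes of the colours occurring in $\mathbf v$.

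Let $gf$ and $hg$ be DK-equivalences. Then $\pi_0f$, $\pi_0g$ and $\pi_0h$ are equivalences of categories. By (M1), the maps $f_{\mathbf v}$, $g_{f\mathbf v}$ and $h_{gf\mathbf v}$ are weak equivalences for every $\mathbf v$. Since $\pi_0f$ and $\pi_0(gf)$ are essentially surjective, all components of $g$ and $h$ are weak equivalences. This proves 2-out-of-6, and 2-out-of-3 follows.
\end{proof}

A map $e\colon U\to Z(a,b)$ has a class $[e]\in\pi_0Z(a,b)$, and composition with $e$ defines maps
\[
e_*\colon U\otimes Z(c,a)\to Z(c,b),\qquad e^*\colon Z(b,c)\to[U,Z(a,c)].
\]

\begin{lemma}\label{invertible}
Let $Z$ be a $\V$-category and $e\colon U\to Z(a,b)$.
\begin{enumerate}
\item If $[e]$ is invertible, then $e_*$ is a weak equivalence for every $c$.
\item If $Z$ is locally fibrant, then $[e]$ is invertible if and only if $e^*$ is a weak equivalence for every $c$.
\end{enumerate}
\end{lemma}
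\begin{proof}
By Proposition \ref{unit}, $q\otimes M$ is invertible in $\Ho(\V)$ for every $M$. Postcomposition with $[e]$ is the morphism $e_*\circ(q\otimes Z(c,a))^{-1}$ of $\Ho(\V)$, which proves (1).

Likewise, precomposition with $[e]$ is $\mu\circ(q\otimes Z(b,c))^{-1}$, where $\mu\colon U\otimes Z(b,c)\to Z(a,c)$ is adjoint to $e^*$. If $\mathrm{ev}$ denotes evaluation, then $\mu=\mathrm{ev}\circ(U\otimes e^*)$ and $q\otimes Z(a,c)=\mathrm{ev}\circ(U\otimes q^*)$. When $Z(a,c)$ is fibrant, the naturality of $q\otimes-$ therefore identifies precomposition with $(q^*)^{-1}e^*$. This proves one direction of (2). For the other, apply $\pi_0$ and use the Yoneda lemma in $\pi_0Z$.
\end{proof}

\subsection{Cofibrations}
We call the (trivial) cofibrations of the fibers $\VProp^S_C$ \emph{projective}.

\begin{lemma}\label{cof}
Suppose that $\V$ admits transfer for $S$-PROPs.
\begin{enumerate}
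\item Every morphism factors as a cofibration followed by a trivial fibration.
\item A cofibration $i\colon A\to B$ is injective on colours, and $i_!A\to B$ is a projective cofibration.
\item A morphism in a fiber is a projective trivial cofibration if and only if it lifts against all local fibrations. It is then a trivial cofibration.
\item Every morphism factors as a projective trivial cofibration followed by a local fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\colon P\to Q$ have underlying function $C\to D$, and write this function as $C\xrightarrow{i}C\sqcup D\xrightarrow{t}D$. Factor $i_!P\to t^*Q$ in the fiber as a projective cofibration $i_!P\to T$ followed by a trivial fibration. Then $T\to Q$ is a trivial fibration. Injections lift against surjections, so $P\to T$ is a cofibration by Remark \ref{fillers}. This proves (1).

If $f$ is a cofibration, it is a retract of $P\to T$ and so is injective on colours. The rest of (2), and (3), follow from Remark \ref{fillers}. For (4), factor $P\to f^*Q$ in the fiber over $C$.
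\end{proof}

\section{The Dwyer-Kan model structure on enriched PROPs}\label{sec.main}

\subsection{The main theorems}
As in \cite{Mu15a} and \cite{Ca15}, the \emph{Dwyer-Kan model structure} on $\VProp^S$ is the model structure, unique if it exists, whose weak equivalences are the DK-equivalences and whose trivial fibrations are those defined above.

\begin{thm}\label{main}
For a combinatorial monoidal model category $\V$ the following are equivalent:
\begin{enumerate}
\item the Dwyer-Kan model structure on $\VProp$ exists;
\item $\V$ admits transfer for PROPs;
\item every $\V$-operad is admissible;
\item the Dwyer-Kan model structure exists on one, or equivalently on each, of $\VOper$, $\Vcf$ and $\Vaf$.
\end{enumerate}
The Dwyer-Kan model structure on $\VCat$ exists if and only if $\V$ admits transfer for categories.

Whenever one of these five model structures exists, it is combinatorial, its fibrant objects are the locally fibrant ones, and a morphism with fibrant target is a fibration if and only if it is a naive fibration.
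\end{thm}

\begin{thm}\label{proper}
Let $\V$ be a right proper monoidal model category, not necessarily cofibrantly generated. Suppose that $\V$ satisfies $(\mathrm H_S)$, as it does when every $\V$-operad is admissible. Then the Dwyer-Kan model structure on $\VProp^S$ exists and is right proper, and its fibrations are the naive fibrations.
\end{thm}

The proofs use the following two results, which are established in \S\ \ref{sec.glue} and \S\ \ref{sec.lift} respectively.

\begin{prop}\label{pushout}
Assume $(\mathrm H_S)$. If $\theta$ is a trivial cofibration of $\V$-categories, every push-out of $k_!\theta$ in $\VProp^S$ is a trivial cofibration.
\end{prop}

\begin{prop}\label{categories}
Assume $(\mathrm H_S)$, and let $Y$ be a tame $\V$-category.
\begin{enumerate}
\item Every $\V$-functor $X\to Y$ factors as a trivial cofibration followed by a naive fibration.
\item Trivial cofibrations of $\V$-categories lift against every naive fibration $X\to Y$.
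\end{enumerate}
\end{prop}

\subsection{Trivial cofibrations and naive fibrations}

\begin{prop}\label{core}
Assume $(\mathrm H_S)$. In $\VProp^S$:
\begin{enumerate}
\item every morphism with tame target factors as a trivial cofibration followed by a naive fibration;
\item trivial cofibrations lift against naive fibrations with tame target;
\item a morphism which lifts against all naive fibrations with locally fibrant target is a DK-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $P\to Q$ have tame target. Use Proposition \ref{categories}(1) to factor its underlying functor as a trivial cofibration $\theta\colon k^*P\to K$ followed by a naive fibration $K\to k^*Q$. Let $P\to P_1$ be the push-out of $k_!\theta$ along the counit $k_!k^*P\to P$. Factor the induced morphism $P_1\to Q$ as a projective trivial cofibration $P_1\to P_2$ followed by a local fibration $p\colon P_2\to Q$.

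The composite $P\to P_2$ is a trivial cofibration by Proposition \ref{pushout}. The functor $\pi_0K\to\pi_0P_2$ is bijective on objects, and its composite with $\pi_0p$ is an isofibration. Hence $\pi_0p$ is an isofibration, and $p$ is a naive fibration.

(2) The particular morphisms $P\to P_2$ constructed in (1) lift against all naive fibrations with tame target, by Proposition \ref{categories}(2), adjunction and Lemma \ref{cof}(3).

Consider now a lifting problem of a trivial cofibration $A\to B$ against a naive fibration $p\colon P\to Q$ with $Q$ tame. Factor $B\to Q$ as a projective trivial cofibration $B\to B'$ followed by a local fibration. Then $B'$ is tame, so (1) factors the trivial cofibration $A\to B'$ as $A\to T\to B'$. The naive fibration $T\to B'$ is a DK-equivalence, hence a trivial fibration. Thus $A\to B'$ is a retract of $A\to T$ and lifts against $p$. Restricting the lift to $B$ solves the problem.

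(3) This is Quillen's path object argument \cite[II.4]{Qu67}. Let $i\colon A\to B$ have the lifting property. Choose projective trivial cofibrations $a\colon A\to A'$ and $b\colon B\to B'$ with locally fibrant targets. The lifting properties of $i$ and $a$ give $\rho\colon B\to A'$ and $i'\colon A'\to B'$ with $\rho i=a$ and $i'a=bi$. Apply (1) to the diagonal of $B'$ to obtain
\[
B'\xrightarrow{\ \sigma\ }T\xrightarrow{(p_0,p_1)}B'\times B'.
\]
Both $p_0$ and $p_1$ are DK-equivalences. Lifting $i$ against $(p_0,p_1)$ gives $H\colon B\to T$ with $Hi=\sigma bi$, $p_0H=b$ and $p_1H=i'\rho$. Hence $H$ and $i'\rho$ are DK-equivalences. So is $\rho i=a$, and Lemma \ref{twosix} shows that $i$ is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Every object is tame. Take the naive fibrations as fibrations. They are closed under retracts, and those which are DK-equivalences are the trivial fibrations. The remaining axioms are Lemma \ref{twosix}, Lemma \ref{cof}(1) and Proposition \ref{core}(1),(2).

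For right properness, let $p\colon P\to Q$ be a naive fibration and $g\colon Q'\to Q$ a DK-equivalence. The projection $P\times_QQ'\to P$ is a local weak equivalence because $\V$ is right proper. Given a colour $x$ of $P$, choose an isomorphism $px\cong gy$ in $\pi_0Q$ and lift it to $x\cong x'$ in $\pi_0P$. Then $(x',y)$ is a colour of the pull-back lying over $x'$.
\end{proof}

\begin{rmk}\label{open}
For an arbitrary $\V$ satisfying $(\mathrm H_S)$, define fibrations by lifting against trivial cofibrations. The results above and the retract argument give all the model category axioms but one: the factorisation as a trivial cofibration followed by a fibration, when the target is not locally fibrant. We do not know whether it always exists if $\V$ is neither combinatorial nor right proper.
\end{rmk}

\subsection{Generating (trivial) cofibrations}
Let $\V$ be combinatorial, with generating sets $I$ and $J$ of cofibrations and trivial cofibrations. A \emph{weak interval} is a $\V$-category $K$ with objects $0,1$ such that $0\cong1$ in $\pi_0K$. The next lemma is essentially \cite[Proposition 4.11]{Mu15a}. We include the argument because the monoid axiom is a standing assumption there.

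\begin{lemma}\label{intervals}
There is a set $\mathfrak G$ of weak intervals such that every weak interval receives a morphism in $\VCat_{\{0,1\}}$ from a member of $\mathfrak G$.
\end{lemma}
\begin{proof}
Choose a regular cardinal $\lambda$ such that $\VCat_{\{0,1\}}$ is locally $\lambda$-presentable, $U$ and $\Cyl$ are $\lambda$-presentable, and $\V$ has a fibrant replacement functor $F$ preserving $\lambda$-filtered colimits \cite[Proposition 2.3]{Du01}. The set $\pi_0M$ is the coequaliser of $\V(\Cyl,FM)\rightrightarrows\V(U,FM)$, so $\pi_0$ preserves $\lambda$-filtered colimits.

Write a weak interval as a $\lambda$-filtered colimit of $\lambda$-presentable objects $K_\alpha$. The colimit is computed on hom-objects, so $0\cong1$ already in some $\pi_0K_\alpha$. Thus representatives of the $\lambda$-presentable weak intervals will do.
\end{proof}

Assume now that $\V$ admits transfer for $S$-PROPs, so that $(\mathrm H_S)$ holds by Proposition \ref{transfer}. For $K\in\mathfrak G$ choose a cofibrant replacement $A_K\to K(0,0)$ in $\VCat_{\{0\}}$. Factor the DK-equivalence $A_K\to K$ as a trivial cofibration $\theta_K\colon A_K\to\widetilde K$ followed by a trivial fibration. Let $\mathbf 0$ be the initial $S$-PROP and $\mathbf 1$ the initial one-coloured $S$-PROP. As in \cite{Mu15a} and \cite{Ca15}, put
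\begin{align*}
\mathcal I&=\{B^m_n(i)\mid(n,m)\in S,\ i\in I\}\cup\{\mathbf 0\to\mathbf 1\},\\
\mathcal J&=\{B^m_n(j)\mid(n,m)\in S,\ j\in J\}\cup\{k_!\theta_K\mid K\in\mathfrak G\}.
\end{align*}
The $\mathcal I$-injective morphisms are the trivial fibrations, and $\mathcal J$-injective morphisms are local fibrations.

\begin{prop}\label{sufficient}
If $\V$ is combinatorial and admits transfer for $S$-PROPs, then the Dwyer-Kan model structure on $\VProp^S$ exists and is combinatorial, with generating sets $\mathcal I$ and $\mathcal J$. A morphism with locally fibrant target is a fibration if and only if it is a naive fibration. In particular the fibrant objects are the locally fibrant ones.
\end{prop}
\begin{proof}
The family $C\mapsto\mathsf{PROP}^S_C$ preserves filtered colimits, and every valence is the image of one with distinct colours. So $\VProp^S$ is locally presentable by \cite[Corollary 8.9]{Ca15}. In view of Lemma \ref{twosix} and \cite[Theorem 2.1.19]{Ho99}, we have two things to check.

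\emph{Relative $\mathcal J$-cell complexes are trivial cofibrations.} The members of $\mathcal J$ are trivial cofibrations by Lemma \ref{cof}(3) and Proposition \ref{pushout}. By Proposition \ref{core}(2),(3), the trivial cofibrations are exactly the morphisms which lift against the trivial fibrations and against the naive fibrations with locally fibrant target. They are therefore closed under push-outs and transfinite compositions.

\emph{The trivial fibrations are the $\mathcal J$-injective DK-equivalences.} One inclusion holds because $\mathcal J$ consists of cofibrations. Conversely, a $\mathcal J$-injective DK-equivalence $p\colon P\to Q$ is a local trivial fibration. Given a colour $y$ of $Q$, choose $x$ with $px\cong y$ in $\pi_0Q$. Lemma \ref{intervals} gives $K\in\mathfrak G$ and a functor $K\to k^*Q$ with $0\mapsto px$ and $1\mapsto y$. As $A_K$ is cofibrant, the map $A_K\to Q(px;px)$ lifts along the trivial fibration of monoids $P(x;x)\to Q(px;px)$. Lifting $\theta_K$ against $k^*p$, we see that $\widetilde K\to k^*Q$ factors through $k^*P$. Hence $y$ is in the image of $p$.

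This proves existence. Naive fibrations with locally fibrant target are fibrations by Proposition \ref{core}(2). A fibration with locally fibrant target is a retract of a naive fibration by Proposition \ref{core}(1), and so is naive.
\end{proof}

\subsection{Necessity of transfer}
The definition of the Dwyer-Kan model structure does not say that fibrations are local fibrations. The difficulty in proving this is that the components of $B^m_n(j)$ involve tensor powers of $j$, whose domain need not be cofibrant. No transfer hypothesis is made in this subsection.

\begin{lemma}\label{tensor}
If the Dwyer-Kan model structure on $\VProp^S$ exists, then $T\otimes j$ is a weak equivalence for every object $T$ and every trivial cofibration $j\colon M\to M'$ of $\V$.
\end{lemma}
\begin{proof}
For a $\V$-category $X$ define a PROP $\Xi X$ with the same colours by
\[
\Xi X(\mathbf a;\mathbf b)=
\begin{cases}
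\Un&\text{if }|\mathbf a|=|\mathbf b|=0,\\
X(\mathbf a,\mathbf b)&\text{if }|\mathbf a|=|\mathbf b|=1,\\
\text{the terminal object}&\text{if }|\mathbf a|=|\mathbf b|\geq2,\\
\emptyset&\text{if }|\mathbf a|\neq|\mathbf b|.
\end{cases}
\]
Each structure map and each axiom has initial source, or has terminal target, or is supplied by $X$ and the unit constraints of $\V$. Restricting to $S$ gives a functor $\Xi\colon\VCat\to\VProp^S$ with $k^*\Xi=\id$ which preserves DK-equivalences.

Let $A$ be the $\V$-category on $\{0,1,2\}$ freely generated by $M$ from $0$ to $1$. Let $X$ be obtained from $A$ by freely adding $T$ from $1$ to $2$. Define $A'$ and $X'$ in the same way from $M'$. Then $A\to A'$ is a trivial cofibration, $X'=X\sqcup_AA'$, and $X(0,2)\to X'(0,2)$ is $T\otimes j$.

Factor $\Xi A\to\Xi A'$ as a trivial cofibration $\Xi A\to Q$ followed by a trivial fibration, and put $Q'=\Xi X\sqcup_{\Xi A}Q$. Then $\Xi X\to Q'$ is a trivial cofibration, and there is an induced morphism $Q'\to\Xi X'$. The trivial fibration $k^*Q\to A'$ has a section under $A$. This induces a section of $k^*Q'\to X'$ under $X$. So $X\to X'$ is a retract of the local weak equivalence $X\to k^*Q'$.
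\end{proof}

\begin{prop}\label{necessary}
If $\V$ is combinatorial and the Dwyer-Kan model structure on $\VProp^S$ exists, then $\V$ admits transfer for $S'$-PROPs, where $S'=S\setminus\{(0,0)\}$.
\end{prop}
\begin{proof}
Let $(n,m)\in S'$. The component $B^m_n(M)(\mathbf v)$ is a colimit of tensor powers of $M$, one factor for each node, over the groupoid of ordered graphs of valence $\mathbf v$ whose nodes all have the generating valence \cite[\S\ 6]{Ca15}.

The $n+m$ colours are distinct, so such a graph has no inner edges. It is a disjoint union of corollas and of edges without nodes. Since $n+m>0$, every node is attached to a port, so the graph has no non-trivial automorphisms. Its number $l$ of nodes is determined by $\mathbf v$: up to sign, it is the difference between the numbers of inputs and outputs of any one colour.

It follows that $B^m_n(j)_{\mathbf v}\cong T\otimes j^{\otimes l}$, where $T$ is a coproduct of copies of $\Un$. This is a composite of $l$ maps of the form $T'\otimes j$. By Lemma \ref{tensor}, the cofibration $B^m_n(j)$ is a DK-equivalence for every trivial cofibration $j$. Hence every fibration of $\VProp^S$ is sent by $w^*$ to a local fibration of $S'$-PROPs.

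Now let $i$ be a morphism of $\VProp^{S'}_C$ which lifts against the componentwise fibrations of that fiber. It lifts against all local fibrations by Remark \ref{fillers}. So $w_!i$ is a trivial cofibration, and $i\cong w^*w_!i$ is a local weak equivalence. This is the criterion for admissibility recalled in the proof of Proposition \ref{transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $S$ be the shape of PROPs, operads, constant-free PROPs or augmentation-free PROPs. Then $S\setminus\{(0,0)\}$ contains $\N\times\{1\}$ or $\{1\}\times\N$. By Propositions \ref{necessary} and \ref{transfer}(3), the existence of the Dwyer-Kan model structure on $\VProp^S$ implies (3). Conversely, (3) implies transfer for every shape, and in particular (2). Transfer for a shape implies existence for that shape by Proposition \ref{sufficient}. Thus (1)--(4) are equivalent.

The statement about $\VCat$ follows from Propositions \ref{necessary} and \ref{sufficient} for $S=\{(1,1)\}$. In all five cases existence implies transfer, so the last assertion follows from Proposition \ref{sufficient}.\qed

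\subsection{Examples}
Every operad is admissible in symmetric spectra with the positive stable model structure \cite{PS14}. There the unit is not cofibrant, so the description of fibrant objects in \cite{Ca15} does not apply, while Theorem \ref{main} does. Theorem \ref{proper} applies to compactly generated spaces, where every operad is admissible by \cite[Theorem 2.1]{BM07}.

The proof of Proposition \ref{transfer}(2) needs only transfer for categories and the small object argument for presheaves. It therefore works for the adequate model categories of \cite{BM13}. Theorem \ref{proper} then shows that the fibrations of \cite[Theorem 1.10]{BM13} are the naive ones, which confirms an expectation of Strong \cite[\S\ 2]{St26}.

Theorem \ref{main} also yields non-existence results.

\begin{cor}
Let $\V$ be the category of chain complexes over a field $\Bbbk$, with the projective model structure. On each of $\VProp$, $\Vcf$, $\Vaf$ and $\VOper$, the Dwyer-Kan model structure exists if and only if $\Bbbk$ has characteristic zero.
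\end{cor}
\begin{proof}
In characteristic zero all operads are admissible \cite{PS18}. In characteristic $p$, let $D$ be the acyclic complex with basis $x,dx$, where $x$ has degree $2$. Then $x^p\in\mathrm{Sym}(D)$ is a cycle and not a boundary, so the commutative operad is not admissible.
\end{proof}

\begin{prop}\label{example}
There is a combinatorial monoidal model category in which every operad is admissible, the monoid axiom fails, and weak equivalences are not closed under transfinite composition.
\end{prop}
\begin{proof}
Let $\Lambda=\{-\infty\}\cup\N\cup\{\infty\}$ with its usual order and addition, where $-\infty+\infty=-\infty$. Let $\V$ be the complete lattice $\Lambda^{\N}$, with
\[
(v\otimes w)_n=\max_{a+b=n}(v_a+w_b).
\]
This product preserves suprema in each variable, so $\V$ is a locally presentable closed symmetric monoidal category. Write $\bot$ for its least element, and $x[n]$ for the sequence with entry $x$ in degree $n$ and $-\infty$ elsewhere. The unit is $0[0]$.

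Call $v\leq w$ a weak equivalence if, for each $n$, the entries $v_n$ and $w_n$ are equal or both lie in $\N$. This class has the 2-out-of-3 property. Put
\[
I=\{\bot\to x[n]\mid n\in\N,\ x\in\{0,\dots,n,\infty\}\},\qquad
J=\{0[n]\to x[n]\mid n\in\N,\ 0\leq x\leq n\}.
\]
A morphism $v\leq w$ is $J$-injective exactly when $v_n=w_n$ for all $n$ with $0\leq v_n<n$. It is $I$-injective exactly when, for each $n$, either $v_n=w_n$ or $n\leq v_n\leq w_n<\infty$. So the $I$-injectives are the $J$-injective weak equivalences. A relative $J$-cell complex is a relative $I$-cell complex, and in degree $n$ it can only raise an entry of $\{0,\dots,n\}$ within that set. It is therefore a weak equivalence. By \cite[Theorem 2.1.19]{Ho99} we get a combinatorial model structure with cofibrant unit.

The push-out product of two members of $I$ lies in $I$. The push-out product of $\bot\to x[m]$ in $I$ with $0[n]\to y[n]$ in $J$ is $x[m+n]\to(x+y)[m+n]$. This is an identity if $x=\infty$, and otherwise a push-out of a member of $J$. So $\V$ is a monoidal model category.

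For $x\in\N$, tensoring $0[1]\to1[1]$ with $x[0]$ gives the weak equivalence $x[1]\to(x+1)[1]$. The transfinite composite of these maps is $0[1]\to\infty[1]$, which is not a weak equivalence. This proves both failures.

Finally, put $(\sigma v)_n=v_n+n$. The functor $\sigma$ is strong monoidal, $\sigma v$ is fibrant, and $v\leq\sigma v$. If $M$ is an algebra over a $\V$-operad $O$, then so is $\sigma M$, because
\[
O(c_1,\dots,c_l;c)\otimes\bigotimes_i\sigma M_{c_i}\leq\sigma\Bigl(O(c_1,\dots,c_l;c)\otimes\bigotimes_iM_{c_i}\Bigr)\leq\sigma M_c .
\]
If a morphism of algebras $M\to M'$ lifts against the fibrations, then $M\leq M'\leq\sigma M$, so it is a weak equivalence. Thus $O$ is admissible.
\end{proof}

\section{Gluing and push-outs}\label{sec.glue}

\subsection{The gluing category}
Let $f\colon X\to Z$ be a functor of small $\V$-categories, and define $\nu\colon Z\to\widehat X$ by $\nu z=Z(f-,z)$. The \emph{gluing category} $\Gl(f)$ is the enriched comma category $\widehat X\downarrow\nu$. Its objects are triples $s=(N_s,z_s,\varphi_s\colon N_s\to\nu z_s)$, and its hom-objects are the pull-backs
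\begin{equation}\label{eq.glue}
\vcenter{\xymatrix{\Gl(f)(s,t)\ar[r]\ar[d]&\widehat X(N_s,N_t)\ar[d]^{(\varphi_t)_*}\\
Z(z_s,z_t)\ar[r]&\widehat X(N_s,\nu z_t).}}
\end{equation}
It has projections to $\widehat X$ and to $Z$. For $x\in X$ put $\yo x=(h_x,fx,f\colon h_x\to\nu fx)$. When $s=\yo x$, the bottom map of \eqref{eq.glue} is the Yoneda isomorphism, so
\begin{equation}\label{eq.yoneda}
\Gl(f)(\yo x,t)\cong N_t(x).
\end{equation}
Thus $\yo-\colon X\to\Gl(f)$ is a fully faithful $\V$-functor lifting $f$.

A family $(s_d)_{d\in D}$ of objects, possibly with repetitions, \emph{spans} the $\V$-category with object set $D$ and hom-objects $\Gl(f)(s_d,s_{d'})$.

\subsection{Push-outs of fully faithful functors}
The following is a special case of \cite[Theorem 7.1]{Ca15}. We give a different proof, modelled on the use of gluing in categorical logic to show that free extensions are full \cite{La88}.

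\begin{lemma}\label{ff}
Let $a\colon A\to K$ be a fully faithful $\V$-functor which is injective on objects. Every push-out $u\colon P\to R$ of $k_!a$ in $\VProp^S$ has invertible components.
\end{lemma}
\begin{proof}
By \eqref{eq.w} we may assume that $S=\N\times\N$. Regard $P$ and $R$ as symmetric monoidal $\V$-categories, and let $f\colon A\to P$ and $g\colon K\to R$ be the functors in the push-out square, so that $ga=uf$. The colours of $R$ are those of $P$ together with the objects of $K$ outside $A$.

Give $\widehat P$ the Day convolution product $\circledast$ \cite{Da70}, for which the Yoneda embedding $h$ is strong symmetric monoidal. The tensor product of $R$ makes $\nu\colon R\to\widehat P$ lax symmetric monoidal, and $h\to\nu u$ is a monoidal transformation. So $\Gl(u)$ is a symmetric monoidal $\V$-category, with
\[
s\otimes t=\bigl(N_s\circledast N_t,\ z_s\otimes z_t,\ N_s\circledast N_t\to\nu z_s\circledast\nu z_t\to\nu(z_s\otimes z_t)\bigr).
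\]
The projection to $R$ is strict symmetric monoidal. The functor $\yo-\colon P\to\Gl(u)$ is strong symmetric monoidal, and its structure isomorphisms lie over identities of $R$.

Define a $\V$-functor $\tau\colon K\to\Gl(u)$ over $g$ by
\[
\tau(y)=\bigl(\mathrm{Lan}_fK(a-,y),\ gy,\ \varphi_y\bigr).
\]
Here $\mathrm{Lan}_f\colon\widehat A\to\widehat P$ is left Kan extension, and $\varphi_y$ is adjoint to $g\colon K(a-,y)\to R(uf-,gy)$. Since $a$ is fully faithful, $\mathrm{Lan}_fK(a-,ax)\cong h_{fx}$. This gives a $\V$-natural isomorphism $\tau a\cong\yo{f-}$ lying over the identity. Since $a$ is injective on objects, we may conjugate $\tau$ by this isomorphism and assume that $\tau a=\yo{f-}$.

Assign to each colour $c$ of $P$ the object $\yo c$, and to each remaining colour $y$ of $R$ the object $\tau(y)$. Let $E$ be the endomorphism PROP of this family in $\Gl(u)$. The projection gives a morphism of PROPs $\pi\colon E\to R$. The functor $\yo-$ gives a morphism $e\colon P\to E$ over $R$ with invertible components, and $\tau$ gives a morphism $k_!K\to E$ over $R$. The last two agree on $k_!A$, so there is $\sigma\colon R\to E$ with $\pi\sigma=\id$ and $\sigma u=e$.

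For a valence $\mathbf v$ of $P$, these two equations show that $\sigma_{u\mathbf v}$ is both a split monomorphism and a split epimorphism. So it is invertible, and so is $u_{\mathbf v}=\sigma_{u\mathbf v}^{-1}e_{\mathbf v}$.
\end{proof}

\subsection{Restriction of cofibrations}
From here to the end of \S\ \ref{sec.lift} we assume $(\mathrm H_S)$, which implies the same condition for the shape $\{(1,1)\}$.

Cotensors in $\widehat X$ are computed objectwise, so the push-out product axiom has the following consequences for the projective model structure. If $N$ is cofibrant, $\widehat X(N,-)$ preserves fibrations and trivial fibrations. If $N'$ is fibrant, $\widehat X(-,N')$ preserves weak equivalences between cofibrant objects. The presheaves $U\otimes h_x$ are cofibrant. The presheaf $h_x$ need not be, but $\widehat X(h_x,-)$ is evaluation at $x$ and so also preserves fibrations and trivial fibrations. This proves:

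\begin{lemma}\label{vertical}
Suppose that $s=\yo x$ or that $N_s$ is cofibrant. If $\varphi_t$ is a (trivial) fibration, both vertical maps in \eqref{eq.glue} are (trivial) fibrations.\qed
\end{lemma}

The next result is a relative, many-object form of the first assertion of the Interval Cofibrancy Theorem \cite[Theorem 1.15]{BM13}. Compare \cite[\S\ 7]{Mu15a} and \cite[Conjecture 3.23]{BP20}.

\begin{prop}\label{restriction}
If $i\colon A\to K$ is a cofibration of $\V$-categories, then $A\to i^*K$ is a projective cofibration.
\end{prop}
\begin{proof}
Identify $C=\Cl A$ with a subset of $D=\Cl K$. Factor $A\to i^*K$ in $\VCat_C$ as a projective cofibration $A\to X$ followed by a trivial fibration, and let $f\colon X\to K$ be the resulting local trivial fibration.

In $\Gl(f)$ put $s_c=\yo c$ for $c\in C$. For $d\in D\setminus C$ put $s_d=(N_d,d,\varphi_d)$, where $\varphi_d\colon N_d\to K(f-,d)$ is a trivial fibration with cofibrant source. All these objects have trivial fibrations as structure maps. Let $G$ be the $\V$-category they span. Then $G\to K$ is a trivial fibration in $\VCat_D$ by Lemma \ref{vertical}, and $i^*G\cong X$ over $i^*K$ by \eqref{eq.yoneda}.

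As $i$ is a cofibration, $G\to K$ has a section under $A$. Its restriction to $C$ is a section of $X\to i^*K$ under $A$. Hence $A\to i^*K$ is a retract of $A\to X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pushout}]
Let $\theta\colon A\to K$ be a trivial cofibration and $P\to R$ a push-out of $k_!\theta$. It is a cofibration, since $k^*$ preserves trivial fibrations. As in \cite[\S\ 5.3]{Ca15}, write $\theta$ as $A\to\theta^*K\to K$ and decompose the push-out accordingly as $P\to P'\to R$.

By Proposition \ref{restriction}, $A\to\theta^*K$ is a projective trivial cofibration. Hence $P\to P'$ is bijective on colours and lifts against all local fibrations. It is a local weak equivalence by Lemma \ref{cof}(3). The components of $P'\to R$ are invertible by Lemma \ref{ff}. Finally, each new colour of $R$ comes from an object of $K$, which is isomorphic in $\pi_0K$ to an object of $A$. So $\pi_0P\to\pi_0R$ is essentially surjective.
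\end{proof}

\section{Naive fibrations of enriched categories}\label{sec.lift}

\subsection{Good objects}
Let $f\colon X\to Z$ be a local fibration with $Z$ locally fibrant.

\begin{defi}
An object $s$ of $\Gl(f)$ is \emph{good} if $s=\yo x$ for some $x$, or if the following hold:
\begin{itemize}
\item[-] $N_s$ is cofibrant and $\varphi_s$ is a fibration;
\item[-] there is a weak equivalence $\eta\colon U\otimes h_x\to N_s$, for some $x$, such that the map $e\colon U\to Z(fx,z_s)$ corresponding to $\varphi_s\eta$ has invertible class in $\pi_0Z$.
\end{itemize}
\end{defi}

In both cases $\varphi_s$ is a fibration and $N_s$ is fibrant. By Lemma \ref{vertical}, a $\V$-category spanned by good objects maps to $Z$ by a local fibration, and so is locally fibrant.

\begin{lemma}\label{good}
If $s$ and $t$ are good, then $\Gl(f)(s,t)\to\widehat X(N_s,N_t)$ is a weak equivalence. Moreover, for $\eta$ as in the definition, the corresponding map $U\to N_s(x)\cong\Gl(f)(\yo x,s)$ represents an isomorphism $\yo x\to s$ in $\pi_0\Gl(f)$ lying over $[e]$.
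\end{lemma}
\begin{proof}
If $s=\yo x$, use \eqref{eq.yoneda}. Otherwise consider
\[
Z(z_s,z_t)\longrightarrow\widehat X(N_s,\nu z_t)\xrightarrow{\ \eta^*\ }\widehat X(U\otimes h_x,\nu z_t)\cong[U,Z(fx,z_t)].
\]
The composite is $e^*$, a weak equivalence by Lemma \ref{invertible}(2). The map $\eta^*$ is a weak equivalence because $\nu z_t$ is fibrant. So the bottom map of \eqref{eq.glue} is a weak equivalence between fibrant objects. The right-hand map is a fibration, and (M2) gives the first claim.

Precomposition with $U\to\Gl(f)(\yo x,s)$ is the composite
\[
\Gl(f)(s,t)\longrightarrow\widehat X(N_s,N_t)\xrightarrow{\ \eta^*\ }[U,N_t(x)]\cong[U,\Gl(f)(\yo x,t)].
\]
Both maps are weak equivalences for good $t$. The second claim follows from Lemma \ref{invertible}(2), applied to the $\V$-category spanned by $\yo x$ and $s$.
\end{proof}

\subsection{Proof of Proposition \ref{categories}(1)}
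It is enough to factor $f\colon X\to Y$ as a DK-equivalence $X\to G$ followed by a naive fibration. Indeed, we can then apply Lemma \ref{cof}(1) to $X\to G$.

Suppose first that $Y$ is locally fibrant. By Lemma \ref{cof}(4) we may assume that $f$ is a local fibration. For each pair $(x,\varepsilon)$ consisting of an object of $X$ and an isomorphism $\varepsilon\colon fx\to y$ of $\pi_0Y$, choose a representative $U\to Y(fx,y)$. Factor the corresponding map of presheaves as
\[
U\otimes h_x\overset{\sim}{\rightarrowtail}N\overset{\varphi}{\twoheadrightarrow}Y(f-,y).
\]
This gives a good object $s_{x,\varepsilon}=(N,y,\varphi)$ of $\Gl(f)$.

Let $G$ be spanned by all the $\yo x$ and all the $s_{x,\varepsilon}$, and let $p\colon G\to Y$ be the projection, a local fibration. By Lemma \ref{good}, each $\varepsilon$ lifts to an isomorphism $\yo x\to s_{x,\varepsilon}$ of $\pi_0G$. So the fully faithful functor $X\to G$ is a DK-equivalence. Given $t\in G$ and an isomorphism $\delta\colon pt\to y$, choose an isomorphism $\alpha\colon\yo x\to t$ and lift $\delta\circ p\alpha$ to an isomorphism $\beta$ with source $\yo x$. Then $\beta\alpha^{-1}$ lifts $\delta$. Thus $p$ is a naive fibration.

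Suppose next that $\V$ is right proper. Choose a fibrant replacement $Y\to Y'$ in the fiber, factor $X\to G'\to Y'$ as above, and put $G=G'\times_{Y'}Y$. The projection $G\to G'$ is bijective on objects, and it is a local weak equivalence by right properness. So $X\to G$ is a DK-equivalence. The local fibration $G\to Y$ is naive, since $\pi_0G\to\pi_0Y$ is isomorphic to $\pi_0G'\to\pi_0Y'$.\qed

\subsection{Proof of Proposition \ref{categories}(2)}
Let $p\colon X\to Y$ be a naive fibration, and suppose first that $Y$ is locally fibrant. The zig-zag constructed below is a variant of the comparison of endomorphism objects through the endomorphisms of an arrow, as in \cite{Re96} and \cite[Theorem 3.5]{BM03}.

\emph{Step 1: reduction to a retraction.} By Proposition \ref{pushout}, trivial cofibrations of $\V$-categories are stable under push-out. So it is enough to show that, if $p=gi$ with $i\colon X\to K$ a trivial cofibration, then $i$ has a retraction over $Y$. By Lemma \ref{cof}(3),(4) we may assume that $g\colon K\to Y$ is a local fibration. Then $K$ is locally fibrant.

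Identify $C=\Cl X$ with a subset of $D=\Cl K$. Let $b\colon B\to K$ be the inclusion of the full subcategory on $C$. Then $X\to B$ is a weak equivalence in $\VCat_C$, and $b$ and $gb$ are local fibrations with locally fibrant targets.

\emph{Step 2: the retraction on objects.} For $d\in D\setminus C$ choose an isomorphism $\alpha\colon c\to d$ in $\pi_0K$ with $c\in C$. Lift $g\alpha$ to an isomorphism $\beta\colon c\to r(d)$ in $\pi_0X$. Putting $r(c)=c$ on $C$ gives a retraction $r\colon D\to C$ with $pr=g$.

The isomorphism $\alpha\circ(i\beta)^{-1}\colon rd\to d$ of $\pi_0K$ lies over the identity of $gd$. The map $K(rd,d)\to Y(gd,gd)$ is a fibration between fibrant objects. By lifting a homotopy, we can therefore represent this isomorphism by a map $e_d\colon U\to K(rd,d)$ such that $ge_d$ is \emph{equal} to the composite
\[
U\xrightarrow{\ q\ }\Un\xrightarrow{\ \id_{gd}\ }Y(gd,gd).
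\]

\emph{Step 3: a common resolution.} In $\widehat B$ we have two maps
\[
(e_d)_*\colon U\otimes h_{rd}\to K(b-,d),\qquad q\otimes h_{rd}\colon U\otimes h_{rd}\to h_{rd}=K(b-,rd).
\]
They are weak equivalences, by Lemma \ref{invertible}(1) and Proposition \ref{unit}. By Step 2 and the Yoneda lemma they have the same composite to $Y(gb-,gd)$. Factor the induced map as
\[
U\otimes h_{rd}\overset{\sim}{\rightarrowtail}N_d\twoheadrightarrow K(b-,d)\times_{Y(gb-,gd)}K(b-,rd).
\]
As $g$ is a local fibration, the two components $\varphi^0_d\colon N_d\to K(b-,d)$ and $\varphi^1_d\colon N_d\to K(b-,rd)$ are fibrations, and hence trivial fibrations. Their common composite $\varphi_d\colon N_d\to Y(gb-,gd)$ is a fibration.

\emph{Step 4: the zig-zag.} Define three $\V$-categories with object set $D$. Each is spanned by the objects $\yo c$ for $c\in C$, together with the following objects for $d\in D\setminus C$:
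\[
E_0\colon\ (N_d,d,\varphi^0_d)\in\Gl(b),\qquad
E_1\colon\ (N_d,rd,\varphi^1_d)\in\Gl(b),\qquad
E\colon\ (N_d,gd,\varphi_d)\in\Gl(gb).
\]
All these objects are good. The $\V$-functor $\Gl(b)\to\Gl(gb)$ given by $(N,z,\varphi)\mapsto(N,gz,g\varphi)$ induces functors $E_0\to E$ and $E_1\to E$. They commute with the projections to $\widehat B$, so they are local weak equivalences by Lemma \ref{good}. The projections $E_0\to K$ and $E_1\to r^*B$ are local trivial fibrations by Lemma \ref{vertical}. We obtain a zig-zag of weak equivalences in $\VCat_D$:
\[
K\longleftarrow E_0\longrightarrow E\longleftarrow E_1\longrightarrow r^*B\longleftarrow r^*X.
\]

Every term maps to $g^*Y$, because $pr=g$ on objects. Every term receives a functor from $X$ with object function $i$: the restriction of the zig-zag to $C$ consists of identities of $B$ and of the map $X\to B$. These functors commute with the arrows, so the zig-zag lies in $i_!X/\VCat_D/g^*Y$. There $K$ is cofibrant by Lemma \ref{cof}(2), and $r^*X$ is fibrant because $p$ is a local fibration. By (M3) there is a morphism $K\to r^*X$ in this category. Its composite with $r^*X\to X$ is the required retraction.

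\emph{Step 5: the right proper case.} Now let $\V$ be right proper and $Y$ arbitrary. Choose a fibrant replacement $Y\to Y'$ in the fiber. Factor $X\to Y'$ as a projective trivial cofibration $X\to X'$ followed by a local fibration $p'$. Since $\pi_0p'\cong\pi_0p$, the functor $p'$ is a naive fibration. By the case already proved, trivial cofibrations lift against $p'$, and hence against its pull-back $X''=X'\times_{Y'}Y\to Y$. By right properness, $X\to X''$ is a weak equivalence in the fiber over $\Cl X$.

Given a lifting problem of a trivial cofibration $\theta\colon A\to K$ against $p$, solve the induced problem against $X''\to Y$, and let $r$ be the object function of the solution. In $\theta_!A/\VCat_{\Cl K}/(pr)^*Y$ we then have a zig-zag
\[
K\longrightarrow r^*X''\xleftarrow{\ \sim\ }r^*X,
\]
with $K$ cofibrant and $r^*X$ fibrant. By (M3) and Remark \ref{fillers}, the original problem has a solution.\qed

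\appendix
\section{The unit axiom}\label{sec.unit}
The following property is the \emph{very strong unit axiom}, which is an additional hypothesis in \cite{Mu15b}. Its proof uses only the definition of a symmetric monoidal model category.

\begin{prop}\label{unit}
The map $q\otimes M\colon U\otimes M\to M$ is a weak equivalence for every object $M$ of $\V$.
\end{prop}
\begin{proof}
Choose trivial cofibrations $j\colon U\otimes M\to T$ and $j'\colon M\to T'$ with fibrant targets, and a map $t\colon T\to T'$ with $tj=j'(q\otimes M)$. Let $j^\sharp$ be the adjoint of $j$, and consider
\[
U\otimes M\xrightarrow{\ q\otimes M\ }M\xrightarrow{\ j^\sharp\ }[U,T]\xrightarrow{\ [U,t]\ }[U,T'].
\]
The composite of the last two maps is $q^*j'$, a weak equivalence. By (M1) it suffices to show that the composite of the first two is a weak equivalence.

The maps $U\otimes q$ and $q\otimes U$ from $U\otimes U$ to $U$ have the same composite with $q$. So there is a commutative square
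\[
\xymatrix@C=5pc{(U\sqcup U)\otimes U\ar[r]^-{(U\otimes q,\ q\otimes U)}\ar[d]&U\ar[d]^{q}\\
\Cyl\otimes U\ar[r]\ar@{-->}[ur]_{H}&\Un.}
\]
It has a filler $H$, because the left map is a cofibration and $q$ is a trivial fibration. Let $L\colon U\otimes M\to[\Cyl,T]$ be adjoint to $j\circ(H\otimes M)$.

The two ends of the cylinder induce trivial fibrations $[\Cyl,T]\to[U,T]$. Their composites with $L$ are $j^\sharp(q\otimes M)$ and $q^*j$. The second is a weak equivalence. Hence so is $L$, and so is the first.
\end{proof}

\end{document}
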